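\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\proof}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\X{\mathcal{X}}
\def\Mb{\overline{\mathcal{M}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{General curves on algebraic surfaces\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the surfaces on which a general curve of large genus $g$ can move in a pencil in characteristic $p$, with no separability assumption. If $p>2g+1$, such a surface is either birational to a product, or of general type with $c_1^2/c_2$ tending to infinity with $g$. This excludes rational surfaces, surfaces of Kodaira dimension $0$ or $1$, and minimal surfaces of general type which lift to characteristic zero. The same holds for every $p$, unless the pencil is a $p$-th power to leading order along a component of a fibre. The proof shows that the slope of fibrations with general fibre, semistable or not, tends to $12$.
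\end{abstract}

\section*{Introduction}

\textbf{Notation:} $k$ is an algebraically closed field of characteristic $p>0$. We write $M_g$ for the coarse moduli space of smooth curves of genus $g\ge 3$ and $\Mb_{g,n}$ for the stack of stable pointed curves. On $\Mb_g$ we have the Hodge class $\lambda$, the total boundary $\delta$ and the ample class $\kappa=12\lambda-\delta$.

\medskip

Sernesi \cite{Se} asked on which surfaces a general curve of genus $g$ can move in a linear system, and bounded $g$ for several classes of complex surfaces. Behind the question lies Severi's conjecture that $M_g$ is unirational. Over $\mathbb C$ the answer is now almost complete: $M_g$ is uniruled for $g\le16$ (see \cite{FV}), and of general type for $g\ge22$ \cite{HM,EH,FJP} and for $g=19,20$ \cite{F1}.

In characteristic $p$ the problem is open even for large $g$. Pluricanonical forms obstruct only separable unirulings, and varieties of general type can be unirational \cite{Sh}. The deformation theory of \cite{Se} breaks down for the same reason: a dominant family need not have surjective Kodaira--Spencer map. The closest result we know is Sawin's theorem that $\overline M_{1,n}$ is usually not uniruled \cite{Sa}.

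In this paper we obtain restrictions on the surface which do not depend on separability. They apply to the following class of fibrations.

\begin{definition}\label{D:mod}\rm
Let $f:X\to B$ be a relatively minimal fibration with smooth general fibre, and let $t$ be a local parameter at $s\in B$. The fibre over $s$ is \emph{moderate} if at least one of the following holds.
\begin{itemize}
\item[(a)] It is \emph{tame}: stable reduction is attained after a base change of degree prime to $p$.
\item[(b)] For each component $E$ of multiplicity $m$, write $t=ux^m$ at the generic point of $E$, with $u$ a unit. Then either $p\nmid m$, or $u|_E$ is not a $p$-th power.
\end{itemize}
A fibration is moderate if all its fibres are. A linear pencil is moderate if the relatively minimal fibration it defines is moderate.
\end{definition}

\emph{Every fibration is moderate if $p>2g+1$}, because wild inertia then acts trivially on the Tate module of the Jacobian. For smaller $p$, condition (b) covers many fibres with wild monodromy, among them all reduced fibres.

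If $B$ has genus $b$, put
\[
\chi_f=\chi(\O_X)-(g-1)(b-1),\qquad e_f=c_2(X)-4(g-1)(b-1),
\]
so that $K_f^2=12\chi_f-e_f$, where $K_f=K_X-f^*K_B$. Our basic inequality is the following.

\begin{theorem}\label{T:slope}
For every $A>0$ there is an integer $g_0$, independent of $p$, with the following property. If $g\ge g_0$, there is a dense open set $U\subset M_{g,k}$ such that every moderate fibration having a smooth fibre in $U$ satisfies
\[
\chi_f\ \ge\ A\,e_f,\qquad\text{that is,}\qquad K_f^2\ \ge\ \Big(12-\frac1A\Big)\chi_f .
\]
\end{theorem}

In the next statements a curve is \emph{general} if it lies in a suitable dense open subset of $M_{g,k}$ and has simple Jacobian.

\begin{theorem}\label{T:surf}
Let $A\ge3$ and $g\ge g_0(A)$. Suppose that a general curve $C$ of genus $g$ moves in a moderate pencil on a nonsingular projective surface $Y$ which is not birational to $C\times\P^1$. Then $Y$ is of general type, $b_1(Y)=0$, and the minimal model $Z$ of $Y$ satisfies
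\[
K_Z^2\ \ge\ 4A\,\big(c_2(Z)+g\big).
\]
Moreover $C^2\le g/A$ and $\dim|C|=1$.
\end{theorem}

\begin{corollary}\label{C:list}
Let $g$ be large and $p>2g+1$, and let $Y$ be a nonsingular projective surface containing a general curve $C$ of genus $g$ and not birational to $C\times\P^1$. Then $\dim|C|\le1$. Furthermore $\dim|C|=0$ in each of the following cases:
\begin{itemize}
\item[(i)] $Y$ is not of general type;
\item[(ii)] a minimal model of $Y$ lifts to characteristic zero, or to $W_2(k)$;
\item[(iii)] $h^0(Y,\Omega^1_Y)<g$.
\end{itemize}
\end{corollary}

For hyperplane sections no hypothesis on $p$ is needed.

\begin{theorem}\label{T:hyp}
There is an integer $g_0$ such that, in every characteristic $p$, a nonsingular projective surface having a general curve $C$ of genus $g\ge g_0$ as a hyperplane section is birational to $C\times\P^1$.
\end{theorem}

These results fall short of proving that $M_g$ is not uniruled in characteristic $p$. Surfaces with arbitrarily large $c_1^2/c_2$ do exist \cite{Sz}, and we have not been able to exclude those left by Theorem \ref{T:surf}, nor pencils which are not moderate. We do not compute $g_0$, and we obtain nothing on the open genera $17$ and $18$ over $\mathbb C$.

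For semistable fibrations, Theorem \ref{T:slope} is the reduction modulo $p$ of the theorem of Bakker and Grushevsky \cite{BG} that the slope of $\Mb_g$ tends to zero. As in \cite{Se}, one cannot pass to a semistable reduction, which forgets the contribution of the unstable fibres to $e_f$. That contribution is the subject of this paper. We construct a modular form vanishing to high order along the loci of curves with automorphisms. The construction is a count of conditions in the manner of Tai \cite{Ta}, with the Reid--Tai weights of \cite{HM}. It succeeds because of the factorial growth of Weil--Petersson volumes \cite{Mi,MZ}. Automorphisms which move only a small part of the curve are charged to the boundary, as in Farkas's work on the covering genus \cite{F2}. Wild fibres are split into tame ones by a deformation to characteristic zero, a variant of the morsification idea of Xiao and Reid \cite{Re}.

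In \S\ref{S:fib} we set up the local invariants of fibrations, and in \S\ref{S:aut} we describe automorphisms of stable curves. The modular form is constructed in \S\ref{S:est}. In \S\ref{S:def} we deform wild fibres and prove Theorem \ref{T:slope}. The remaining statements are proved in \S\ref{S:surf}.

\section{Fibrations}\label{S:fib}

In this section the algebraically closed field $k$ may have characteristic zero, in which case every fibre is tame.

Let $h:\X\to S$ be a flat projective family of local complete intersection curves over a regular integral scheme, whose generic fibre is smooth and geometrically connected of genus $g$. The line bundles $\lambda_i=\det Rh_*\omega_{\X/S}^i$ commute with base change. Mumford's isomorphism \cite{Mu}, which is defined over $\mathbb Z$, gives a rational section $\Delta$ of $\lambda_1^{13}\otimes\lambda_2^{-1}$. It is invertible where $h$ is smooth, and its divisor is $\delta$ if the family is stable.

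A \emph{germ} is such a family $\X$ over $\O=k[[t]]$, with $\X$ regular and $\omega_{\X/\O}$ nef on the special fibre. We put $e(\X)=\ord\Delta$. A \emph{form of weight $w$} is a section $F$ of $w\lambda$ on $\Mb_g$. It defines a rational section of $\lambda_1^w$ over $\O$, whose order we denote by $\ord_\X F$.

For a relatively minimal fibration $f:X\to B$, Riemann--Roch gives $\deg\lambda_1=\chi_f$ and $\deg\lambda_2=\chi_f+K_f^2$. Let $\X_s$ be the germ at $s$. If $F$ does not vanish at the generic fibre, we get
\begin{equation}\label{E:global}
e_f=\sum_{s\in B}e(\X_s),\qquad w\chi_f=\sum_{s\in B}\ord_{\X_s}F .
\end{equation}

Now let $\X$ be a tame germ, and let $\X'$ be its stable model over $\O'=k[[\pi]]$, where $\pi^N=t$ and $N$ is invertible in $k$. A generator $\sigma$ of the Galois group acts on $\X'$ and on its special fibre $C_0$. We write $\ord'$ for orders computed on $\X'$ and divided by $N$. In particular
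\[
\delta(\X):=\ord'\Delta=\frac1N\sum_q n_q ,
\]
where $xy=\pi^{n_q}$ is the local equation of $\X'$ at the node $q$ of $C_0$. Finally, let $\mu=\mu(\sigma)$ be the degree of $\omega_{C_0}$ on the union of the components on which $\sigma$ is not the identity.

The next lemma is a crude form of the comparison of invariants under base change (cf. \cite{Tan}).

\begin{lemma}\label{L:tame}
For a tame germ, $\ord_\X F\ge\ord'F$ and $e(\X)\le\delta(\X)+13\mu$.
\end{lemma}

\proof
Let $c_i$ be the difference $\ord_\X-\ord'$ on rational sections of $\lambda_i$. Then
\[
\ord_\X F=\ord'F+wc_1,\qquad e(\X)=\delta(\X)+13c_1-c_2 .
\]
It suffices to prove that $0\le c_1\le\mu$ and $c_2\ge0$.

The quotient $\X'/\sigma$ has rational singularities, so $H^1(\O_\X)=H^1(\O_{\X'})^\sigma$. Choose a basis of eigenvectors $v_1,\dots,v_g$ of $H^1(\O_{\X'})$. The invariants have a basis $\pi^{j_i}v_i$ with $0\le j_i<N$, and by duality $c_1=\sum j_i/N$. The number of nonzero $j_i$ is the rank of $\sigma-1$ on $H^0(\omega_{C_0})$. The image of $\sigma-1$ lies in $H^0(\omega_D)$, where $D$ is the subcurve defining $\mu$. A connected subcurve of a stable curve has arithmetic genus at most the degree of $\omega_{C_0}$ on it. Hence $0\le c_1\le\mu$.

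Next, $H^1(\omega_\X^2)=0$. Otherwise $\omega_\X^{-1}$ has a nonzero section on the special fibre $E$. Write $E=E_1+E_2$, where $E_1$ is the largest subdivisor on which this section vanishes. Then $0\le(-\omega_\X-E_1)\cdot E_2=-\omega_\X\cdot E_2+E_2^2$. So $E_2^2=0=\omega_\X\cdot E_2$, which is impossible by Zariski's lemma.

It remains to see that $H^0(\omega_{\X'}^2)\subset H^0(\omega_\X^2)\otimes\O'$. Since $\X'$ has canonical singularities, its bicanonical forms are regular in codimension one on the normalization of the Gorenstein scheme $\X\otimes\O'$. There the dualizing sheaf is the pullback of $\omega_\X$ multiplied by the conductor ideal. The forms therefore descend to $\X\otimes\O'$ in codimension one, hence everywhere.
\qed

\section{Automorphisms of stable curves}\label{S:aut}

Let $\sigma\ne1$ be an automorphism of a stable curve $C_0$, of order invertible in the ground field. Call a node \emph{rigid} if its stabilizer in $\langle\sigma\rangle$ acts nontrivially on its smoothing parameter. A general deformation of the pair $(C_0,\sigma)$ preserves the rigid nodes and smooths all the others.

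Normalizing the rigid nodes cuts $C_0$ into connected stable pointed curves, the \emph{pieces}. For each $\sigma$-orbit $v$ of pieces choose a representative $Y_v$, and put
\begin{itemize}
\item[] $x_v=$ the degree of $\omega_{C_0}$ on $Y_v$,
\item[] $\ell_v=$ the length of the orbit,
\item[] $o_v=$ the order of $\sigma^{\ell_v}$ on $Y_v$, \quad and \quad $a_v=\ell_vo_v$.
\end{itemize}
The orbit is \emph{fixed} if $a_v=1$, and \emph{moved} otherwise. If $\sigma$ is the identity on one branch of a node which is not rigid, it is the identity on the other. Hence
\[
\mu=\sum_{v\ \rm moved}\ell_vx_v .
\]
Let $\nu$ be the number of orbits of rigid nodes. All these numbers are invariant under deformation of $(C_0,\sigma)$, including deformation to characteristic zero. After a general deformation the $Y_v$ are smooth. We then denote by $h_v$ the genus of $Y_v/\sigma^{\ell_v}$ and by $n_v$ the number of its \emph{special points}, that is, branch points and images of marked points.

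\begin{lemma}\label{L:num}
For every $v$ we have
\[
o_v\le42x_v,\qquad 2h_v\le \frac{x_v}{o_v}+2,\qquad 2h_v+n_v\le170\,\frac{x_v}{o_v}.
\]
There are at most $\nu+1$ orbits of pieces and at most $3\mu$ rigid nodes. The fixed pieces carry at most $\nu$ marked points in all.
\end{lemma}

\proof
By Riemann--Hurwitz, $x_v/o_v=2h_v-2+\sum_{i=1}^{n_v}(1-1/m_i)$ with $2\le m_i\le\infty$. This is at least $2h_v-2+n_v/2$ and, being positive, at least $1/42$. The three inequalities follow. The rest holds because $C_0$ is connected, every rigid node has a branch on a moved piece, and $Y_v$ has at most $3x_v$ marked points.
\qed

\begin{definition}\rm
The automorphism $\sigma$ is \emph{sparse} if $\mu\ge96$ and $\nu\le\mu/80$.
\end{definition}

\begin{lemma}\label{L:nonsparse}
There is an absolute constant $\gamma$ such that $\mu\le\gamma\,\delta(\X)$ for every tame germ of genus $g\ge49$ whose automorphism $\sigma$ is not sparse.
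\end{lemma}

\proof
Consider an orbit of length $\ell$ of rigid nodes $q$, joining pieces in the orbits $v$ and $v'$. The automorphism $\sigma^{2\ell o_vo_{v'}}$ is the identity on both branches at $q$, so $N$ divides $2\ell o_vo_{v'}n_q$. The orbit therefore contributes $\ell n_q/N\ge1/(2o_vo_{v'})$ to $\delta(\X)$.

If $0<\mu<96\le 2g-2$, there is a rigid node and all $o_v$ are bounded, which settles this case. Suppose that $\nu>\mu/80$, and put $L=170\cdot160$. By Lemma \ref{L:num}, at most $170\mu/L=\mu/160$ orbits of rigid nodes touch a piece with $o_v>L$. The others give $\delta(\X)\ge\mu/(320L^2)$.
\qed

\section{The main estimate}\label{S:est}

In this section we work over $\overline{\mathbb Q}\subset\mathbb C$. Let $\mathcal Z$ be a connected component of the inertia stack of $\Mb_g$, parametrizing pairs $(C_0,\sigma)$ with $\sigma\ne1$. It is smooth and proper. Near a point of $\mathcal Z$ the stack $\Mb_g$ has coordinates $z_i$ on which $\sigma$ acts by $\exp(2\pi\sqrt{-1}\,\alpha_i)$, with $0\le\alpha_i<1$. Give $z_i$ the weight $\alpha_i$. The \emph{weighted order} of a function along $\mathcal Z$ is the least weight of a monomial in its expansion. It does not depend on the coordinates, because an eigenfunction with exponent $\alpha$ has weighted order at least $\alpha$.

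\begin{theorem}\label{T:est}
Fix $T>0$. For all large $g$ there are an integer $m>0$ and a nonzero section of $m\kappa$ on $\Mb_g$ having weighted order at least $mT\mu$ along every component $\mathcal Z$ whose automorphism is sparse.
\end{theorem}

We recall what is needed about volumes. On $\Mb_{h,n}$, let $\kappa$ be the ample class $\kappa_1$ of \cite{AC}. It is additive under clutching, and it equals $\mathrm{pr}^*\kappa+\psi_n$, where pr forgets the last point. The classes $\psi_i$ are nef. Put
\[
V_{h,n}(L)=\int_{\Mb_{h,n}}\exp\Big(2\pi^2\kappa+\tfrac12\sum L_i^2\psi_i\Big),\qquad V_{h,n}=V_{h,n}(0).
\]
Mirzakhani \cite[Lemma 3.2]{Mi} proved that $V_{h,n}(2L)\le\exp(\sum L_i)V_{h,n}$ and that $V_{h-1,n+4}\le V_{h,n+2}$. By \cite[Theorem 1.2]{MZ}, for fixed $n$ the ratio of $V_{h,n}$ to $(2h-3+n)!\,(4\pi^2)^{2h-3+n}/\sqrt h$ has a positive limit. Mirzakhani's second inequality reduces upper bounds to the case $n\le3$. So, putting $I_{h,n}=\int\exp(\kappa)$, $\theta=\sqrt2/\pi$ and $G=2g-2$, there is an absolute constant $c_0$ with
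\begin{equation}\label{E:vol}
I_{h,n}\le c_0\,5^n\,\theta^{2h-2+n}(2h-3+n)!,\qquad I_{g,0}\ge\frac{\theta^G\,G!}{c_0\,G^2}.
\end{equation}
Moreover, for all $y_i\ge0$,
\begin{equation}\label{E:psi}
\int_{\Mb_{h,n}}\exp\Big(\kappa+\sum y_i\psi_i\Big)\le I_{h,n}\exp\Big(\pi\sum\sqrt{y_i}\Big).
\end{equation}

\medskip\noindent{\it Proof of Theorem \ref{T:est}.}
We let $m$ tend to infinity through sufficiently divisible integers, so that $h^0(m\kappa)\sim I_{g,0}\,m^{3g-3}$. We show that the number of linear conditions imposed is smaller. The letter $c$ denotes constants depending only on $T$.

\medskip\noindent\emph{Step 1: monomials.}
Fix a sparse $\mathcal Z$, and decompose its conormal bundle into eigenbundles, $\mathcal N=\bigoplus_{0<\alpha<1}\mathcal N_\alpha$. Filtering by the weighted order, and then by the ordinary order, shows that $\mathcal Z$ imposes at most
\begin{equation}\label{E:cond}
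\sum_{\sum j_\alpha\alpha<mT\mu}h^0\Big(\mathcal Z,\ \O(m\kappa)\otimes\bigotimes_\alpha\Sym^{j_\alpha}\mathcal N_\alpha\Big)
\end{equation}
conditions. The bundle $\mathcal N$ has a subbundle spanned by the smoothing parameters of the rigid nodes. The quotient is the non-invariant part of the sum of the cotangent bundles of the moduli spaces of the pieces. We speak of \emph{nodal} and \emph{interior} directions accordingly. The rank $\rho$ of $\mathcal N$ is at most $5\mu$.

For moved $v$ put $r_v=\lfloor2x_v/o_v\rfloor+1\le44x_v/o_v$, and for fixed $v$ put $r_v=0$. The cotangent space at a smooth $Y_v$ consists of sections of a line bundle of degree at most $2x_v<r_vo_v$. Hence an eigenvector vanishing at $r_v$ general points of $Y_v$ is zero. It follows that the interior weights belonging to $v$ have the form $j/a_v$, each with multiplicity at most $r_v$. The product of their inverses is at most $\exp(a_vr_v)$.

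An orbit of $\ell$ rigid nodes joining $v$ and $v'$ gives $\ell$ weights spaced by $1/\ell$. The smallest is at least $1/(a_va_{v'})$, so the product of their inverses is at most $(42\mu)^2\exp(\ell)$. Thus the number of monomials of weight less than $mT\mu$ in the $\rho$ conormal directions is asymptotic to
\begin{equation}\label{E:mon}
\frac{(mT\mu)^\rho}{\rho!\,\prod\alpha_i}\ \le\ c^\mu\mu^{2\nu}m^\rho .
\end{equation}

\medskip\noindent\emph{Step 2: a parametrization of $\mathcal Z$.}
Number the orbits $v$. Let $Z^\circ$ be the variety, possibly reducible, of isomorphism classes of general pairs $(C_0,\sigma)\in\mathcal Z$ with the following additional data: representatives $Y_v$, an ordering of the special points of each quotient, and $r_v$ ordered general points on each $Y_v$. Passing to the quotients maps each component of $Z^\circ$ dominantly and generically finitely to the coarse space of
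\[
\mathcal P=\prod_v\Mb_{h_v,\,n_v+r_v}.
\]
Let $\beta(\mathcal Z)$ be the total degree of this map.

To recover a point of $Z^\circ$ from its image, we first choose the cyclic covers with their generators, and the additional points. This can be done in at most $\prod o_v^{2h_v+n_v+r_v}\le c^\mu$ ways. We then choose one pair of points to be glued for each orbit of rigid nodes. By Lemma \ref{L:num} there are at most $171\mu$ points above the special points. Therefore, summing over all $\mathcal Z$ with the same numerical data $(h_v,n_v,o_v,\ell_v)_v$, $\mu$ and $\nu$, we have
\begin{equation}\label{E:deg}
\sum\beta(\mathcal Z)\le c^\mu\mu^{2\nu}.
\end{equation}

Let $\tilde Z$ be a smooth projective model of a finite cover of $Z^\circ$, of the same degree $n_0$ over every component. We choose it so that it maps to $\mathcal Z$ and to $\mathcal P$, and so that the $Y_v$ extend to stable families $\hat Y_v$ with all points above the $n_v+r_v$ points marked. These families are admissible covers \cite{ACV}, so their log dualizing sheaves are pulled back from the quotients.

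Write $\kappa_v$ for the pullback to $\tilde Z$ of $\kappa$ from the $v$-th factor of $\mathcal P$, and write $D\le D'$ if $D'-D$ is pseudoeffective. The class $\kappa$ of $\hat Y_v$ is $o_v\kappa_v$, and its $\psi$-classes are at most those of the quotient. Forgetting marked points decreases both kinds of classes. Hence
\begin{equation}\label{E:kappa}
\kappa|_{\tilde Z}\le\sum_va_v\kappa_v .
\end{equation}
For the same reason, the conormal directions are bounded as follows.
\begin{itemize}
\item Each nodal direction is a line bundle $P_i\le\psi+\psi'$. Here $\psi,\psi'$ are the classes on $\mathcal P$ at the images of the two branches.
\item Evaluation at a suitable subset of the additional points embeds the interior part of each $\mathcal N_\alpha$ in a sum of line bundles $P_i\le2\psi$ of the same total rank. Here $\psi$ is the class on $\mathcal P$ at the image of the corresponding point.
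\end{itemize}
So the space of sections on $\tilde Z$ of any twist of $\bigotimes\Sym^{j_\alpha}\mathcal N_\alpha$ is bounded by the sum, over the monomials of Step 1, of the spaces of sections of the same twist of $\sum j_iP_i$.

We must compensate for the fibres of $\tilde Z\to\mathcal Z$. Let $\Phi$ be a general fibre over the coarse space of $\mathcal Z$. It has dimension $r=\sum r_v$. Put $H=\sum_{v\ \rm moved}\kappa_v$. A general curve with unordered marked points has automorphisms inducing at most $6$ permutations of the points. The generic stabilizer of each factor of $\mathcal P$ has order at most $2$. Applying the formula $\kappa=\mathrm{pr}^*\kappa+\psi$ repeatedly, we get
\begin{equation}\label{E:fibre}
\frac{H^r\cdot\Phi}{r!}\ \ge\ n_0\prod_{v\ \rm moved}\frac{n_v!}{12}\cdot\frac{(2h_v-3+n_v+r_v)!}{(2h_v-3+n_v)!}.
\end{equation}
Let $H_\epsilon$ be the sum of $H$ and a small rational multiple $\epsilon$ of an ample class. For large $m$, choose $W\subset H^0(\tilde Z,mH_\epsilon)$ mapping isomorphically onto $H^0(\Phi,mH_\epsilon)$. A basis of $W$ is linearly independent over the function field of $\mathcal Z$. Thus every vector bundle $\mathcal F$ on $\mathcal Z$ satisfies
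\begin{equation}\label{E:W}
h^0(\mathcal Z,\mathcal F)\cdot\dim W\le h^0(\tilde Z,\mathcal F(mH_\epsilon)).
\end{equation}
We shall let $m\to\infty$ and then $\epsilon\to0$. Volumes are continuous, so we omit $\epsilon$ from the formulas.

\medskip\noindent\emph{Step 3: the contribution of a monomial.}
Put $y_i=j_i/m$, so that $\sum y_i\alpha_i<T\mu$. By \eqref{E:kappa}, the class $\kappa+H+\sum y_iP_i$ is at most the pullback of the nef class
\[
\xi=\sum_{v\ \rm moved}2a_v\kappa_v+\sum_{v\ \rm fixed}\kappa_v+\sum_iy_i(\psi+\psi')_i
\]
on $\mathcal P$, where $\psi=\psi'$ for interior directions. Let $d=\dim\mathcal P$. The number of sections attached to the monomial is then at most
\begin{equation}\label{E:one}
\Big(2^{\nu+1}n_0\,\beta(\mathcal Z)\int_{\mathcal P}\exp(\xi)+o(1)\Big)m^d .
\end{equation}
The error is uniform, since the $y_i$ vary in a compact set (see \cite[\S2.2]{Laz}).

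We apply \eqref{E:psi} on each factor, after dividing by the coefficient of $\kappa_v$, which is at least $a_v$. We claim that the resulting sum of square roots is at most $c\mu$.

For an interior direction belonging to $v$ we have $y_i/a_v\le y_i\alpha_i$. By Cauchy--Schwarz these directions contribute at most $\sqrt{2\rho T\mu}$. For an orbit of rigid nodes joining $v$ and $v'$, put $y=\sum y_i$ and $\tau=\sum y_i\alpha_i$, the sums running over its directions. Then $y\le a_va_{v'}\tau$, so the orbit contributes at most
\[
\sqrt{y/a_v}+\sqrt{y/a_{v'}}\le\sqrt{2\tau(a_v+a_{v'})}.
\]
The sum of the $\tau$ is less than $T\mu$. The sum of the $a_v+a_{v'}$ is at most $2\sum n_va_v\le342\mu$, by Lemma \ref{L:num}. Another application of Cauchy--Schwarz proves the claim.

The rescaling of a moved factor costs $(2a_v)^{3h_v-3+n_v+r_v}$. The exponent is $O(x_v/o_v)$, so this is at most $c^{\ell_vx_v}$. We conclude that
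\begin{equation}\label{E:xi}
\int_{\mathcal P}\exp(\xi)\le c^\mu\prod_vI_{h_v,\,n_v+r_v}.
\end{equation}

\medskip\noindent\emph{Step 4: summation.}
For moved $v$, divide the bound \eqref{E:vol} for $I_{h_v,n_v+r_v}$ by the corresponding factor in \eqref{E:fibre}. The quotient is at most
\[
c^{x_v}\frac{(2h_v+n_v)!}{n_v!}\le c^{x_v}2^{2h_v+n_v}(2h_v)! .
\]
Since $a_v\ge2$, we have $x_v/o_v\le\ell_vx_v/2$. Lemma \ref{L:num} then gives
\[
\prod_{v\ \rm moved}(2h_v)!\le G^{\,\mu/2+2(\nu+1)} .
\]
Combine this with \eqref{E:cond}, \eqref{E:mon}, \eqref{E:deg} and \eqref{E:W}--\eqref{E:xi}. The components with given numerical data impose a number of conditions which, divided by $m^{3g-3}$, is asymptotically at most
\[
c^\mu\,G^{\,\mu/2+6(\nu+1)}\,\theta^{G-\mu}\prod_{v\ \rm fixed}(x_v-1)! .
\]

Now fix only $\mu$ and $\nu$. Apart from the genera of the fixed pieces, there are at most $c^\mu\mu^{4(\nu+1)}$ choices of numerical data. The numbers $x_v$ of the fixed pieces form a composition of $G-\mu$. The sum of $\prod(x_v-1)!$ over the compositions with a given number of parts is at most $(G-\mu)!$. Also $(G-\mu)!/G!\le(3/G)^\mu$. By the lower bound in \eqref{E:vol}, the ratio of the number of conditions to $h^0(m\kappa)$ is therefore asymptotically at most
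\[
c^\mu\,G^{\,2-\mu/2+10(\nu+1)}\le\big(c\,G^{-1/4}\big)^\mu ,
\]
where we have used $\nu\le\mu/80$ and $\mu\ge96$. The sum over $\nu$ and $\mu$ is less than $1$ for large $g$.
\qed

\section{Deformation theory}\label{S:def}

We use the following theorem of Bakker and Grushevsky \cite{BG}: \emph{there is a constant $c$ such that $s\lambda-\delta$ is an effective $\mathbb Q$-divisor class on $\Mb_{g,\mathbb C}$ for all rational $s>c/(\log g)^2$.}

Fix a positive integer $A$, and choose an integer $T\ge 312A(1+\gamma)$. For large $g$ there is a nonzero section $F_1$ of $12m(\lambda-T\delta)$. Theorem \ref{T:est} gives a nonzero section $F_2$ of $m\kappa$. Taking powers, we may use the same $m$ for both. Regard them as forms of weight $12m$, and put
\[
F=F_1F_2,\qquad w=24m.
\]
Both forms are defined over a number field.

Given $k$, choose a complete discrete valuation ring $R$ with residue field $k$, whose fraction field contains that number field and the $j$-th roots of unity for all $j$ prime to $p$. The special fibre of $\Mb_{g,R}$ is reduced and irreducible \cite{DM}. We can therefore scale $F_1$ and $F_2$ so that they are integral and have nonzero reduction.

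\begin{prop}\label{P:tame}
Let $\X$ be a tame germ over $k$, or any germ over an algebraically closed field containing $R$. Then
\begin{equation}\label{E:local}
\ord_\X F\ge Aw\,e(\X).
\end{equation}
\end{prop}

\proof
We treat the first case; the second is the same, without the reduction. The form $F_1$ is divisible by the $12mT$-th power of the equation of the boundary over $R$. So $\ord'F_1\ge12mT\,\delta(\X)$.

Suppose that $\sigma$ is sparse. Its order is prime to $p$, so the versal deformation ring of $C_0$ can be written as $R[[z_1,\dots,z_{3g-3}]]$, with $\sigma$ acting diagonally. The fixed locus is defined by the $z_i$ with $\alpha_i\ne0$. Its generic fibre maps to a sparse component of the inertia stack. By Theorem \ref{T:est}, every monomial in the expansion of $F_2$ has weight at least $mT\mu$, and this remains true after reduction.

Choose the generator $\sigma$ so that its eigenvalue on $\pi$ corresponds to the weight $1/N$. The classifying map of $\X'$ is equivariant, so $\ord'z_i\ge\alpha_i$. Hence $\ord'F_2\ge mT\mu$.

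If $\sigma$ is not sparse, we use $\mu\le\gamma\,\delta(\X)$ instead. In either case the choice of $T$ gives $\ord'F\ge Aw(\delta(\X)+13\mu)$. Now apply Lemma \ref{L:tame}.
\qed

\begin{lemma}\label{L:lift}
Let $\X$ be the germ of a fibration $f:X\to B$ at a fibre satisfying condition (b) of Definition \ref{D:mod}. Then $\X$ lifts to a flat projective family $\mathfrak X$ over $R[[t]]$.
\end{lemma}

\proof
Shrink $B$ so that it is affine, $f$ has no other singular fibre, and $t:B\to\mathbb A^1$ is \'etale and vanishes only at $s$. Write the fibre as $\sum m_iE_i$, and put $E=\sum E_i$. We lift $(X,E_i,t)$ successively over the artinian quotients of $R$, preserving the relation $\mathrm{div}(t)=\sum m_iE_i$.

Such lifts exist locally: we have $t=u\prod x_i^{m_i}$ on a smooth affine surface, and we lift $u$ and the $x_i$ arbitrarily. Consider the map
\[
T_X(-\log E)\longrightarrow\O_X,\qquad \partial\longmapsto\partial(t)/t ,
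\]
and call its kernel $\mathcal T$. Away from $E$ the map is surjective, because $f$ is smooth there. At a general point of $E_i$, in coordinates with $t=ux^{m_i}$, it sends $x\partial_x$ to $m_i$ modulo $x$, and $\partial_y$ to $u_y/u$. Condition (b) says exactly that one of these is a unit. So the map is surjective outside a finite set $Q$.

Suppose that a lift has been constructed to a given order. Enlarge $Q$ to contain the singular points of $E$. Outside $Q$, any two extensions to the next order are locally isomorphic. Indeed, the pairs $(X,E)$ are locally isomorphic, and the discrepancy between the two lifts of $t$ can be removed by a logarithmic vector field. The sheaf of automorphisms of an extension is $\mathcal T$.

Take a sufficiently fine affine cover of $X$ in which each point of $Q$ lies in only one open set, and choose an extension on each open set. These extensions are isomorphic on the overlaps, and the obstruction to gluing them lies in $H^2(X,\mathcal T)$. This group vanishes, because $X$ is proper of relative dimension one over an affine scheme.

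For the same reason $H^2(\O_X)=0$, so a relatively ample line bundle lifts as well. The lifts of $t$ define flat maps to the \'etale lifts of $B\to\mathbb A^1$. Grothendieck's existence theorem, followed by completion at $s$, gives $\mathfrak X$.
\qed

\begin{prop}\label{P:mod}
Inequality \eqref{E:local} holds for every moderate fibre.
\end{prop}

\proof
By Proposition \ref{P:tame} we may assume that condition (b) holds. Take $\mathfrak X$ as in Lemma \ref{L:lift}. It is regular, since $\X$ is regular. Its relative dualizing sheaf is nef on the closed fibre, hence on all fibres. Consider the rational section $F\Delta^{-Aw}$ of the line bundle
\[
\lambda_1^{w}\otimes(\lambda_1^{13}\otimes\lambda_2^{-1})^{-Aw}
\]
on $\mathrm{Spec}\,R[[t]]$.

At the prime generated by the maximal ideal of $R$, the curve is smooth and $F$ is integral, so there is no pole. Every other prime of height one has residue characteristic zero. Completing there, and passing to the algebraic closure of the residue field, we obtain a germ to which Proposition \ref{P:tame} applies. So there is no pole at these primes either.

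Since $R[[t]]$ is normal, $F\Delta^{-Aw}$ is regular. Its restriction to $k[[t]]$ is then regular, and this is \eqref{E:local}.
\qed

\noindent{\it Proof of Theorem \ref{T:slope}.}
It is enough to treat integral $A$, since $e_f\ge0$. Let $U\subset M_{g,k}$ be the complement of the zero locus of $F$. Sum \eqref{E:local} over the points of $B$ and use \eqref{E:global}. The lower bound on $g$ was imposed in characteristic zero, so it does not depend on $p$.
\qed

\section{General curves on surfaces}\label{S:surf}

We shrink the open set $U$ of Theorem \ref{T:slope} so that its curves are ordinary, have no nontrivial automorphisms, and have gonality at least $g/2$. These are well known properties of the generic curve in any characteristic; for the last one see \cite{We}. From now on, a general curve is a curve in $U$ with simple Jacobian. Over an uncountable field, a very general curve satisfies these conditions.

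\medskip\noindent{\it Proof of Theorem \ref{T:surf}.}
Resolve the base points of the pencil and contract the $(-1)$-curves in the fibres. This gives a moderate fibration $f:X\to\P^1$. Its geometric generic fibre $C_\eta$ specializes to $C$. So $C_\eta$ lies in $U$ and has simple ordinary Jacobian.

We claim that $\mathrm{Alb}(X)=0$. As the base is $\P^1$, the map from $J(C_\eta)$ to $\mathrm{Alb}(X)$ is surjective. If $\mathrm{Alb}(X)\neq0$, it is an isogeny. Then $J(C_\eta)$ is the quotient of a constant ordinary abelian variety by a finite subgroup scheme. Such subgroup schemes are defined over $k$, and so are polarizations. By Torelli's theorem $C_\eta$ is constant. Since it has no automorphisms, $Y$ is birational to $C\times\P^1$, contrary to the hypothesis.

Thus $b_1(X)=0$ and $c_2(X)>0$. In particular $e_f=c_2(X)+4(g-1)>4(g-1)$. Theorem \ref{T:slope} gives
\[
K_X^2=12\chi_f-e_f-8(g-1)\ge(12A-3)\,e_f\ge4A\big(c_2(X)+g\big).
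\]
So $K_X^2>9$, and $X$ is of general type by the classification of surfaces. Passing to the minimal model does not decrease $K^2$ and does not increase $c_2$. This proves the inequality for $Z$.

Let $P$ be the pullback of $K_Z$ to $Y$. The curve $C$ is nef, so $P\cdot C\le K_Y\cdot C\le2g-2$. By the Hodge index theorem,
\[
C^2\le\frac{(2g-2)^2}{K_Z^2}\le\frac gA .
\]
If $\dim|C|\ge2$, then $\O_C(C)$ would have two independent sections and degree at most $g/3$. This contradicts the bound on the gonality.
\qed

\noindent{\it Proof of Corollary \ref{C:list}.}
Suppose that $\dim|C|\ge1$. All pencils are moderate, so Theorem \ref{T:surf} applies with $A=3$. It gives $\dim|C|=1$, shows that $Y$ is of general type, and gives $K_Z^2\ge12(c_2(Z)+g)$ with $c_2(Z)>0$.

If $Z$ lifts to characteristic zero, then $K_Z^2\le3c_2(Z)$ by the Miyaoka--Yau inequality. If it lifts to $W_2(k)$, then $K_Z^2\le4c_2(Z)$ by Langer's theorem \cite{La}. Both are impossible. Finally, Serre duality and Riemann--Roch give
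\[
2h^0(\Omega^1_Z)\ge\chi(\Omega_Z^1)=\frac{K_Z^2-5c_2(Z)}6>2g ,
\]
and $h^0(\Omega^1)$ is a birational invariant.
\qed

\noindent{\it Proof of Theorem \ref{T:hyp}.}
Let $Y\subset\P^n$ be nondegenerate, with hyperplane section $C$. The pairs $(y,H)$ such that the hyperplane $H$ is tangent to $Y$ at $y$ form a variety of dimension $n-1$. A hyperplane cutting a non-reduced curve is tangent along a curve. Such hyperplanes therefore have codimension at least two in the dual projective space.

It follows that a general pencil of hyperplane sections through $C$ has only reduced members. Its base points are distinct, so the exceptional curves are sections and all fibres are reduced. The pencil is then moderate, by condition (b). If $Y$ were not birational to $C\times\P^1$, Theorem \ref{T:surf} would give $\dim|C|=1$, which is absurd for a very ample divisor.
\qed

\end{document}
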